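\documentclass{scrartcl}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{scholium}[theorem]{Scholium}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{question}{Question}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SHIFT}{\mathsf{S}}
\newcommand{\bcn}{\chi_{B}}
\newcommand{\leB}{\leq_{B}}
\newcommand{\nleB}{\not\leq_{B}}
\newcommand{\ltB}{<_{B}}
\newcommand{\SSI}{\quad\longleftrightarrow\quad}
\newcommand{\infSub}{[\omega]^{\infty}}
\newcommand{\bai}{\omega^\omega}
\newcommand{\can}{2^\omega}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\Sot}{\mathbf{\Sigma}^{1}_{2}}
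\newcommand{\Poo}{\mathbf{\Pi}^{1}_{1}}
\newcommand{\rest}{{\upharpoonright}}

\begin{document}

\title{Finite versus infinite: a universal order below the shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the graphs of infinite Borel chromatic number that are generated by a Borel function, quasi-ordered by Borel homomorphism. It is known that they have no minimum and no countable basis. We show that none of them is even minimal: strictly below each one lies a copy of every $\Sot$ quasi-order. Below the shift graph, the same is true inside every non-trivial interval. On the other hand, each of these graphs receives a continuous homomorphism from every non-dominating part of the shift graph.
\end{abstract}

By a \emph{Borel graph} we mean a standard Borel space together with a symmetric irreflexive Borel relation on it. A \emph{homomorphism} is a map on vertices which sends edges to edges. We write $\G\leB\HH$ if there is a Borel homomorphism from $\G$ to $\HH$, and $\G\ltB\HH$ if in addition $\HH\nleB\G$. The \emph{Borel chromatic number} $\bcn(\G)$ is the least size of a Polish space $Y$ such that $\G$ has a Borel homomorphism to the complete graph on $Y$. The subgraph induced on a set $B$ is denoted by $\G|B$. A family $(\G_i)_{i\in I}$ is \emph{Borel} if the vertex sets lie in one standard Borel space and the disjoint sum $\bigsqcup_{i\in I}\G_i$, whose vertices are the pairs $(i,p)$ with $p$ a vertex of $\G_i$, is a Borel graph.

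A Borel map $f:X\to X$ \emph{generates} the graph $\G_f$ which joins $x$ to $f(x)$ whenever these points are distinct. By \cite[Proposition 4.5 and Theorem 5.1]{KST}, either $\bcn(\G_f)\leq 3$ or $\bcn(\G_f)=\aleph_0$. The basic instance of the second case is the shift $\SHIFT(x)=x\setminus\{\min x\}$ on the space $\infSub$ of infinite subsets of $\omega$. As usual we identify $x\in\infSub$ with its increasing enumeration $(x(i))_{i\in\omega}$.

Kechris, Solecki and Todor\v{c}evi\'c \cite[Problem 8.1]{KST} asked whether $\G_\SHIFT$ has a continuous homomorphism to every $\G_f$ with $\bcn(\G_f)=\aleph_0$. Pequignot \cite{Peq} proved that it need not have even a Borel one. Todor\v{c}evi\'c and Vidny\'anszky \cite{TV} then showed that the closed subgraphs of $\G_\SHIFT$ with finite Borel chromatic number form a $\Sot$-complete set, which rules out any countable basis. Their theorem has been extended to other targets than complete graphs \cite{FSV,GH}. These completeness results describe the set of graphs below one fixed target. Here we study the quasi-order $\leB$ itself, and we show that its full complexity is present below every graph in the class.

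\begin{theorem}\label{thmBelow}
Let $f:X\to X$ be a Borel map on a Polish space with $\bcn(\G_f)=\aleph_0$, and let $\preccurlyeq$ be a $\Sot$ quasi-order on $\can$. There is a Borel family $(\HH_z)_{z\in\can}$ of graphs generated by Borel functions such that $\bcn(\HH_z)=\aleph_0$, $\HH_z\ltB\G_f$ and
\[
z\preccurlyeq w\SSI \HH_z\leB\HH_w .
\]
If $f$ is finite-to-$1$, so are these functions. Moreover, given Borel graphs $\M_n$, $n\in\omega$, of infinite Borel chromatic number, we can arrange that $\M_n\nleB\HH_z$ for all $n$ and $z$.
\end{theorem}

So the class has no minimal element, and below each of its members there are antichains of size continuum and chains ordered like the reals. The theorem of \cite{Peq} and the absence of a countable basis both follow by taking $f=\SHIFT$.

Theorem~\ref{thmBelow} comes from a statement about intervals. Say that a Borel family $(\HH_z)$ is \emph{cut out of} $\G$ if $\HH_z=\bigsqcup_{j\in J}\G|B_{z,j}$, where $J$ is standard Borel, $B$ is Borel, and each section $B_{z,j}$ is a union of connected components of $\G$. In this case $\HH_z\leB\G$, and if $\G$ is generated by $g$ then $\HH_z$ is generated by $(j,p)\mapsto(j,g(p))$.

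\begin{theorem}\label{thmInterval}
Let $\G$ and $\K$ be Borel graphs with $\G\leB\G_\SHIFT$ and $\G\nleB\K$. Assume that
\begin{equation}\label{hyp}\tag{$*$}
\text{$\K$ has an odd cycle, or $\G_f\leB\K$ for some Borel $f$ with $\bcn(\G_f)=\aleph_0$.}
\end{equation}
Then for every $\Sot$ quasi-order $\preccurlyeq$ on $\can$ there is a Borel family $(\HH_z)_{z\in\can}$ cut out of $\G$ such that $\K\ltB\K\sqcup\HH_z\ltB\K\sqcup\G$ and
\[
z\preccurlyeq w\SSI \K\sqcup\HH_z\leB\K\sqcup\HH_w .
\]
\end{theorem}

Neither the bound $\G\leB\G_\SHIFT$ nor \eqref{hyp} can simply be dropped. By the $\mathbb{G}_0$ dichotomy \cite{KST}, nothing lies strictly between $K_{\aleph_0}$ and $K_{\aleph_0}\sqcup\mathbb{G}_0$. By the $\mathbb{L}_0$ dichotomy \cite{CMSV}, nothing lies strictly between $K_2$ and $K_2\sqcup\mathbb{L}_0$, although $\mathbb{L}_0\leB\G_\SHIFT$.

Inside the shift graph the examples can be taken of the special form used in \cite{Peq}. For $P\subseteq\omega\times\omega$, let $\vec P$ be the closed set of those $x\in\infSub$ such that $x(i)\mathrel{P}x(i+1)$ for all $i$.

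\begin{scholium}\label{scholium}
Let $A,B\subseteq\infSub$ be Borel and closed under $\SHIFT$, with $\bcn(\G_\SHIFT|A)=\aleph_0$ and $\G_\SHIFT|A\ltB\G_\SHIFT|B$. For every $\Sot$ quasi-order $\preccurlyeq$ on $\can$ there is a continuous map $z\mapsto P_z$ from $\can$ to $2^{\omega\times\omega}$ such that $\G_\SHIFT|A\ltB\G_\SHIFT|\vec{P_z}\ltB\G_\SHIFT|B$ and
\[
z\preccurlyeq w\SSI \G_\SHIFT|\vec{P_z}\leB\G_\SHIFT|\vec{P_w}.
\]
\end{scholium}

In particular the shift-closed Borel subgraphs of $\G_\SHIFT$ with infinite Borel chromatic number are densely ordered. The class $\Sot$ is optimal throughout, because $\leB$ is a $\Sot$ relation on the indices of any Borel family.

The second case of \eqref{hyp} relies on a positive result, which says that the question from \cite{KST} does have an affirmative answer on every non-dominating set. For $b\in\bai$ let
\[
D_b=\{x\in\infSub\mid x(i)<b(i)\text{ for infinitely many }i\}.
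\]
For instance, $D_b$ is a dense $G_\delta$ set when $b(i)=2i$.

\begin{theorem}\label{thmPositive}
Let $f:X\to X$ be a Borel map on a Polish space with $\bcn(\G_f)=\aleph_0$. For every $b\in\bai$ there is a continuous homomorphism from $\G_\SHIFT|D_b$ to $\G_f$.
\end{theorem}

Several ideas below are borrowed. That $\G_\SHIFT|D_b$ is Borel $3$-colorable is due to Di Prisco and Todor\v{c}evi\'c (see \cite[Lemma 4.5]{TV}), and \cite{GH} maps it to odd cycles and other finite targets. Keeping only the points which dominate no branch of a tree, and choosing the tree by diagonalization, is the method of \cite{TV}. Its model is the work of Adams and Kechris \cite{AK}, who embedded the Borel sets under inclusion into Borel reducibility; Gao \cite{Gao} adapted their technique to analytic equivalence relations. Lemma~\ref{lemIndep} is a form of Rosser's trick, and Theorem~\ref{thmInterval} has a counterpart for computably enumerable pre-lattices in \cite{AS}. Only classical descriptive set theory is used, for which we refer to \cite{Kec}.

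\medskip

We begin with Theorem~\ref{thmPositive}. Given a Borel map $f:X\to X$, call a set \emph{small} if it is contained in a Borel set $B$ with $\bcn(\G_f|B)<\aleph_0$. Finite unions of small sets are small. A set $B$ is \emph{invariant} if $f^{-1}(B)=B$. We write $\ev{B}$ for the invariant set of those $x$ such that $f^n(x)\in B$ for all large $n$. The first lemma gathers standard facts (compare \cite{Mil}).

\begin{lemma}\label{lemSmall}
Let $f:X\to X$ be Borel.
\begin{enumerate}
\item\label{s1} A countable union of small invariant Borel sets is small.
\item\label{s2} If $B$ is small and Borel, then $\ev{B}$ is small.
\item\label{s3} If $B$ is Borel, then the complement of $\ev{B}\cup\ev{X\setminus B}$ is small.
\item\label{s4} If $\rho:X\to\omega$ is Borel, then for all $x$ outside a small set the sequence $(\rho(f^n(x)))_n$ is eventually constant or eventually strictly increasing.
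\item\label{s5} If $\bcn(\G_f)=\aleph_0$, then there is a Borel set $Y$ with $f(Y)\subseteq Y$ such that $Y$ is not small, $Y$ contains no fixed point of $f$, and $\G_f|Y\leB\G_\SHIFT$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{s1}) We may assume the sets disjoint. Then no edge joins two of them, and each is Borel $3$-colorable by the result of \cite{KST} recalled above.

(\ref{s2}) For $x\in\ev{B}$ let $d(x)$ be least such that $f^n(x)\in B$ for all $n\geq d(x)$. The set where $d=0$ is contained in $B$, and the parity of $d$ colors the rest.

(\ref{s3}) Let $d(x)$ be the least $n$ such that exactly one of $x$, $f^n(x)$ lies in $B$. Color $x$ by the truth value of $x\in B$ together with the parity of $d(x)$.

(\ref{s4}) Apply (\ref{s3}) to $\{x\mid\rho(x)<\rho(f(x))\}$.

(\ref{s5}) Let $c:X\to\omega$ be a Borel coloring, and let $Y$ consist of those $x$ for which $(c(f^n(x)))_n$ is strictly increasing. The map $x\mapsto\{c(f^n(x))\mid n\in\omega\}$ shows that $\G_f|Y\leB\G_\SHIFT$. The set $F$ of fixed points spans no edge, and $x\in\ev{F}$ whenever $(c(f^n(x)))_n$ is eventually constant. So if $Y$ were small, then $X$ would be small by (\ref{s2}) and (\ref{s4}).
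\end{proof}

The next lemma says that, however finely a large set is divided, one of the pieces spreads out to a large set in a bounded number of steps.

\begin{lemma}\label{lemSpread}
Let $f:X\to X$ be Borel without fixed points, and let $R\subseteq X$ be analytic and not small. If $\bigcap_n f^{-n}(R)=\bigcup_{i\in\omega}A_i$, then there is $i$ such that, for all large $k$, the set $f^k(A_i)$ is not small.
\end{lemma}

\begin{proof}
Since $f$ is a homomorphism from $\G_f$ to itself, preimages of small sets are small. It is therefore enough to find one pair $i,k$ such that $f^k(A_i)$ is not small. Suppose there is none.

Fix $i$ and choose small Borel sets $B_k\supseteq f^k(A_i)$. Replacing $B_k$ by $\bigcap_m f^{-m}(B_{k+m})$, we may assume that $f(B_k)\subseteq B_{k+1}$. Let $F=\bigcup_kB_k$. Put $\rho(x)=\min\{k\mid x\in B_k\}$ for $x\in F$, and $\rho=0$ elsewhere. For $x\in F$ we have $f(x)\in F$ and $\rho(f(x))\leq\rho(x)+1$. If $\rho$ is eventually constant along the orbit of $x\in F$, then $x\in\bigcup_k\ev{B_k}$. If it is eventually strictly increasing, then it eventually increases by exactly $1$ at each step, so its parity changes infinitely often. Hence $F$ is small by Lemma~\ref{lemSmall}, and $A_i$ is contained in the small invariant Borel set $\ev{F}$. As $i$ was arbitrary, $\bigcap_nf^{-n}(R)$ is contained in a small Borel set $B$.

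The analytic sets $f^{-n}(R)\setminus B$ have empty intersection. By Novikov's separation theorem \cite[(28.5)]{Kec} there are Borel sets $C_n\supseteq f^{-n}(R)$ with $\bigcap_nC_n\subseteq B$. The analytic set $\bigcup_nf^n(X\setminus C_n)$ is disjoint from $R$, hence from some Borel set $C\supseteq R$. Then $\bigcap_nf^{-n}(C)\subseteq B$, and the remainder of $C$ is colored by the parity of the least $n$ with $f^n(x)\notin C$. So $R$ is small, a contradiction.
\end{proof}

Theorem~\ref{thmPositive} is the last assertion of the following lemma.

\begin{lemma}\label{lemAbsorb}
If $\K$ satisfies \eqref{hyp}, then there is a Borel map $\kappa$ on $\{(b,x)\mid x\in D_b\}$ such that each $\kappa(b,\cdot)$ is a homomorphism from $\G_\SHIFT|D_b$ to $\K$. If $\K=\G_f$ for a Borel map $f$ on a Polish space and $\bcn(\G_f)=\aleph_0$, then $\kappa$ can be taken continuous.
\end{lemma}

\begin{proof}
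We first reduce to a graph $(V,E)$, with $V$ Polish and $E$ closed, which carries a family $\LL$ of nonempty analytic sets such that $V\in\LL$ and the following holds.
\begin{itemize}
\item[$(\dagger)$] If $R\in\LL$ is the union of analytic sets $R^i$, $i\in\omega$, then there are $k\geq1$ and $i,i'$ such that $\LL$ contains the set of initial points $v_0$ of those walks $v_0,\dots,v_{k+1}$ in $R$ for which $v_k\in R^i$ and $v_{k+1}\in R^{i'}$.
\end{itemize}
If $\K$ has an odd cycle, let $(V,E)$ be this cycle and $\LL=\{V\}$. Any two vertices are joined by a walk of length $k=|V|$, so $(\dagger)$ holds. In the other case we may assume $\K=\G_f$. Let $V$ be the set $Y$ of Lemma~\ref{lemSmall}(\ref{s5}), with a finer Polish topology which makes $f$ continuous on it \cite[13.A]{Kec}. The edge relation $E$ of $\G_f|V$ is then closed. Let $\LL$ consist of the analytic subsets of $V$ which are not small. To obtain $(\dagger)$, apply Lemma~\ref{lemSpread} to the sets $\bigcap_nf^{-n}(R)\cap f^{-1}(R^i)\cap R^{i'}$ and use the walks $f^{k+1}(x),\dots,f(x),x$.

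Fix a complete metric on $V$. If $t$ is a finite or infinite sequence of natural numbers which is not identically $0$, let $\sigma(t)$ be obtained by subtracting $1$ from its first nonzero term. We define integers $k_j\geq1$ by recursion. Let $\Theta_j$ be the finite graph on $\prod_{l<j}\{0,\dots,k_l+1\}$ which joins $t$ to $\sigma(t)$, and call the zero sequence its root. Thus $\Theta_{j+1}$ consists of copies $\Theta_j\times\{m\}$ of $\Theta_j$, for $m\leq k_j+1$, whose roots are joined in order by a path. Along with the $k_j$ we define analytic sets $A_j$ of homomorphisms from $\Theta_j$ to $(V,E)$ such that the set $R_j$ of their values at the root belongs to $\LL$.

The graph $\Theta_0$ is a single point, and we let $A_0=V$. Given $A_j$, write it as a union of analytic sets $A_j^i$ such that $\{\psi(t)\mid\psi\in A^i_j\}$ has diameter at most $2^{-j}$ for all $t\in\Theta_j$. Apply $(\dagger)$ to the sets $R^i_j$ of their values at the root, and call the resulting numbers $k_j,i,i'$. Let $A_{j+1}$ be the set of homomorphisms $\psi$ from $\Theta_{j+1}$ to $(V,E)$ such that
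\[
\psi(\cdot,m)\in A_j\text{ for all }m,\qquad\psi(\cdot,k_j)\in A^i_j,\qquad\psi(\cdot,k_j+1)\in A^{i'}_j.
\]
Then $R_{j+1}$ is exactly the set described in $(\dagger)$, so it belongs to $\LL$.

Let $\Theta$ be the set of those $e\in\prod_j\{0,\dots,k_j+1\}$ such that $e(j)\geq k_j$ for infinitely many $j$. For $e\in\Theta$ the sets $F_j(e)=\{\psi(e\rest j)\mid\psi\in A_j\}$ are nonempty and decreasing, and $F_{j+1}(e)$ has diameter at most $2^{-j}$ whenever $e(j)\geq k_j$. Their closures therefore meet in a single point $h(e)$, which depends continuously on $e$. For all large $j$ we have $\sigma(e)\rest j=\sigma(e\rest j)$, so some edge joins $F_j(e)$ to $F_j(\sigma(e))$. Since $E$ is closed, $h(e)$ and $h(\sigma(e))$ are adjacent.

It remains to map $D_b$ to $\Theta$. Put $m_0=0$ and
\[
m_{j+1}=m_j+3\max_{l\leq j+2}k_l+\max_{i\leq m_j}b(i).
\]
For $x\in D_b$ let $c_j=|x\cap[m_j,m_{j+1})|$. Let $e_{b,x}(j)=c_j$ if $c_j\leq k_j$, and otherwise let $e_{b,x}(j)$ be the element of $\{k_j,k_j+1\}$ with the parity of $c_j$. Suppose that $x(i)<b(i)$ and $m_j\leq i<m_{j+1}$, with $j\geq1$. Then $x(i)<m_{j+2}$, so $x$ has more than $m_j$ elements below $m_{j+2}$, and
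\[
c_{j-1}+c_j+c_{j+1}>m_j-m_{j-1}\geq3\max_{l\leq j+1}k_l .
\]
Hence $c_l\geq k_l$ for some $l\in\{j-1,j,j+1\}$. This happens for infinitely many $j$, so $e_{b,x}\in\Theta$. Passing from $x$ to $\SHIFT(x)$ lowers the first nonzero $c_j$ by $1$ and leaves the others unchanged. So one of $e_{b,x}$ and $e_{b,\SHIFT(x)}$ is the image of the other under $\sigma$. The continuous map $\kappa(b,x)=h(e_{b,x})$ is as required.
\end{proof}

We now prepare the proof of Theorem~\ref{thmInterval}. All trees are trees on $\omega$, and $[T]$ is the set of infinite branches of $T$. Let
\[
N_T=\bigl\{x\in\infSub\bigm\vert\forall k\ \forall b\in[T]\ \exists i\ \ x(i+k)<b(i)\bigr\}.
\]
This is a union of connected components of $\G_\SHIFT$, and by K\"onig's lemma the relation $x\in N_T$ is Borel. If $T$ is well-founded, then $N_T=\infSub$. If $b\in[T]$, then $N_T\subseteq D_b$, because $x(i+k)<b(i)$ implies both $x(i)<b(i)$ and $k<b(i)$. When a graph $\G$ comes with a Borel homomorphism $\varphi$ to $\G_\SHIFT$, we put
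\[
\G[T]=\G|\varphi^{-1}(N_T).
\]
This is a union of connected components of $\G$. Subgraphs and sums of such graphs are always equipped with the homomorphism they inherit.

\begin{lemma}\label{lemTransfer}
Let $\K$ satisfy \eqref{hyp}, let $(\G_i)_{i\in I}$ be a Borel family with a Borel homomorphism $\varphi$ from its sum to $\G_\SHIFT$, and let $i\mapsto T_i$ and $i\mapsto T'_i$ be Borel maps into trees.
\begin{enumerate}
\item\label{t1} If there is a Borel map $i\mapsto b_i\in[T_i]$, then $\bigsqcup_i\G_i[T_i]\leB\K$.
\item\label{t2} If there is a Borel map $\tau$ such that $\tau(i,b)\in[T_i]$ for all $b\in[T'_i]$, then $\bigsqcup_i\G_i[T_i]\leB\K\sqcup\bigsqcup_i\G_i[T'_i]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (\ref{t1}), use $(i,p)\mapsto\kappa(b_i,\varphi(i,p))$ with $\kappa$ from Lemma~\ref{lemAbsorb}.

For (\ref{t2}), first let $x\notin N_T$. The compact sets $\{b\in[T]\mid\forall n\ b(n)\leq x(n+k)\}$ increase with $k$ and are eventually nonempty. Their leftmost elements form a lexicographically non-increasing sequence, which therefore converges pointwise to some $\beta(T,x)\in[T]$. The map $\beta$ is Borel by K\"onig's lemma, and $\beta(T,\SHIFT(x))=\beta(T,x)$. Now let $p$ be a vertex of $\G_i[T_i]$ and $x=\varphi(i,p)$. If $x\in N_{T'_i}$, send $(i,p)$ to itself. Otherwise send it to $\kappa(\tau(i,\beta(T'_i,x)),x)$. Both the case distinction and the value of $\beta$ are constant along edges, so this is a homomorphism.
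\end{proof}

We need codes for Borel maps. Identifying all spaces involved with Borel subsets of $\bai$, we obtain from \cite[(35.5)]{Kec} a $\Poo$ set $C\subseteq\bai$ and an enumeration $(h_r)_{r\in C}$ of all Borel maps $\bai\to\bai$ such that, for $r\in C$, the relation $h_r(p)=q$ agrees with a fixed analytic relation in $r,p,q$. Hence, for Borel families of graphs, the statement that $r\in C$ and $h_r$ is a homomorphism from a given member of one family to a given member of another is $\Poo$ in $r$ and the indices.

Let $\LO$ be the space of strict linear orders $\lhd$ on $\omega$. A \emph{ranking} of a tree $T$ in $\lhd$ is a map $\rho:\omega^{<\omega}\to\omega$ such that $\rho(t)\lhd\rho(s)$ whenever $s\subsetneq t$ are nonempty nodes of $T$. It is \emph{below} $a$ if $\rho(s)\lhd a$ for all $s$. For $1\leq\gamma<\omega_1$, let $\LO_\gamma$ be the Borel set of orders with an initial segment of type $\gamma+1$, and write $a_\xi(\lhd)$ for the $\xi$-th element of such an order, $\xi\leq\gamma$. We shall use two observations.
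\begin{itemize}
\item[(A)] If $\lhd\in\LO_\gamma$ and all nodes of a well-founded tree $T$ have rank less than $\gamma$, then $T$ has a ranking in $\lhd$ below $a_\gamma(\lhd)$ which is Borel in $(T,\lhd)$. Indeed, send a node of rank $\xi$ to $a_\xi(\lhd)$, and the sequences outside $T$ to $a_0(\lhd)$.
\item[(B)] If $\lhd\notin\LO_\gamma$ is ill-founded, then it has an infinite descending sequence which is Borel in $\lhd$. Indeed, its well-founded part is the set of points whose predecessors are well-ordered in type less than $\gamma$. This set is Borel in $\lhd$, and its complement is nonempty and has no least element.
\end{itemize}

The next lemma is the heart of the argument. Its point is that (\ref{d1}) holds for every parameter $\ell$, and not only for those covered by (\ref{d2}). This will allow us to apply (B) to all parameters at once.

\begin{lemma}\label{lemDiag}
Let $\Lambda$ be a Polish space, and let $(\G^\ell)_{\ell\in\Lambda}$ and $(\K^\ell)_{\ell\in\Lambda}$ be Borel families with $\G^\ell\nleB\K^\ell$ for all $\ell$. Fix a Borel homomorphism from $\bigsqcup_\ell\G^\ell$ to $\G_\SHIFT$ and a Borel map $(\ell,\lhd)\mapsto W_{\ell,\lhd}$ from $\Lambda\times\LO$ into trees. Call $\ell$ \emph{void} if, for every $\lhd$ and every $c\in[W_{\ell,\lhd}]$, the $\lhd$-predecessors of $c(0)$ are not well-ordered. Then there is a Borel set $I\subseteq\Lambda\times\LO\times\bai$ such that
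\begin{enumerate}
\item\label{d1} $\lhd$ is ill-founded whenever $(\ell,\lhd,v)\in I$,
\item\label{d2} $\bigsqcup_{(\lhd,v)\in I_\ell}\G^\ell[W_{\ell,\lhd}]\nleB\K^\ell$ whenever $\ell$ is void.
\end{enumerate}
\end{lemma}

\begin{proof}
We read each $v\in\bai$ as a triple $(r,\rho,\rho')$ with $r\in\bai$ and $\rho,\rho':\omega^{<\omega}\to\omega$. Say that $(\ell,\lhd,v)$ is \emph{solved} if $r\in C$ and $p\mapsto h_r(\lhd,v,p)$ is a homomorphism from $\G^\ell[W_{\ell,\lhd}]$ to $\K^\ell$. This is a $\Poo$ condition. Let $\Psi(\ell,r,T)$ be the following analytic statement: there are $\lhd$, a ranking $\rho$ of $T$ in $\lhd$ and a ranking $\rho'$ of $W_{\ell,\lhd}$ in $\lhd$ such that $(\ell,\lhd,(r,\rho,\rho'))$ is not solved.

There is a Borel map $(\ell,r)\mapsto T_{\ell,r}$ into trees such that
\begin{equation}\label{fix}
T_{\ell,r}\text{ is ill-founded}\SSI\Psi(\ell,r,T_{\ell,r}).
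\end{equation}
To see this, let $U\subseteq\bai\times(\bai\times\Lambda\times\bai)$ be a universal analytic set. Choose trees $T^{e,e'}_{\ell,r}$, in a Borel way, which are ill-founded exactly when $(e,e',\ell,r)\in U$. The set $\{(e',\ell,r)\mid\Psi(\ell,r,T^{e',e'}_{\ell,r})\}$ is analytic, so it equals some section $U_e$. The trees $T_{\ell,r}=T^{e,e}_{\ell,r}$ satisfy \eqref{fix}.

Let $I$ be the Borel set of those $(\ell,\lhd,(r,\rho,\rho'))$ such that $\rho$ is a ranking of $T_{\ell,r}$ in $\lhd$ and $\rho'$ is a ranking of $W_{\ell,\lhd}$ in $\lhd$.

(\ref{d1}) Suppose that $(\ell,\lhd,(r,\rho,\rho'))\in I$ and $\lhd$ is a well-order. Then $T_{\ell,r}$ and $W_{\ell,\lhd}$ are both well-founded. Thus $\G^\ell[W_{\ell,\lhd}]=\G^\ell\nleB\K^\ell$, and the triple is not solved. So $\Psi(\ell,r,T_{\ell,r})$ holds, contrary to \eqref{fix}.

(\ref{d2}) Let $\ell$ be void. We claim that every $T_{\ell,r}$ is ill-founded. For $\eta<\omega_1$, consider the Borel set of pairs $(\lhd,a)$ such that the $\lhd$-predecessors of $a$ are well-ordered in type $\eta$. For each such pair, the part of $W_{\ell,\lhd}$ above the node $(a)$ is well-founded. By the boundedness theorem \cite[(31.2)]{Kec}, there is $\theta(\eta)<\omega_1$ which exceeds the ranks of all nodes in all these parts. Suppose that $T_{\ell,r}$ is well-founded. Choose a countable limit ordinal $\delta$ which is closed under $\theta$ and exceeds the rank of $T_{\ell,r}$, and let $\lhd$ have type $\delta$. Then $T_{\ell,r}$ and $W_{\ell,\lhd}$ both have rankings in $\lhd$, which contradicts (\ref{d1}). This proves the claim.

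By \eqref{fix}, for every $r$ the set $I$ now contains an unsolved triple of the form $(\ell,\lhd,(r,\rho,\rho'))$. But a Borel homomorphism from $\bigsqcup_{(\lhd,v)\in I_\ell}\G^\ell[W_{\ell,\lhd}]$ to $\K^\ell$ would be the restriction of some $h_r$, and for this $r$ all such triples would be solved.
\end{proof}

We apply Lemma~\ref{lemDiag} twice. Both times we describe the trees by saying what their branches code. The description will be a closed condition on the branch and the parameters together, and the parameters range over a closed subspace of $\bai$. So there are trees with exactly these branches which depend continuously on the parameters. The first application gives an independent family.

\begin{lemma}\label{lemIndep}
Let $\G$ and $\K$ be as in Theorem~\ref{thmInterval}, and let $\M_n$, $n\in\omega$, be Borel graphs with $\M_n\nleB\K$. There is a Borel family $(\E_z)_{z\in\can}$ cut out of $\G$ such that for all $z$ and $n$
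\[
\E_z\nleB\K\sqcup\bigsqcup_{w\neq z}\E_w\qquad\text{and}\qquad\M_n\nleB\K\sqcup\bigsqcup_{w}\E_w .
\]
\end{lemma}

\begin{proof}
Taking the diagonal of a universal set, we obtain a $\Poo$ set $Q\subseteq\bai\times\can\times\bai$ such that every $\Poo$ subset $Q'$ of the same space satisfies $Q'_t=Q_t$ for some $t\in\bai$. Choose trees $U_{t,z,y}$, continuously, which are well-founded exactly when $(t,z,y)\in Q$. For $\ell=(t,z)$, let the branches $c$ of $W_{\ell,\lhd}$ code a number $a=c(0)$ together with one of the following:
\begin{itemize}
\item an infinite $\lhd$-descending sequence of predecessors of $a$;
\item some $y\in\bai$ and a ranking of $U_{t,z,y}$ in $\lhd$ below $a$.
\end{itemize}
Let $I$ be given by Lemma~\ref{lemDiag} for $\G^\ell=\G$ and $\K^\ell=\K$, and put
\[
\E^t_z=\bigsqcup_{(\lhd,v)\in I_{(t,z)}}\G[W_{(t,z),\lhd}].
\]
These graphs have two properties.
\begin{itemize}
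\item[(i)] If $Q_{t,z}=\emptyset$, then $\E^t_z\nleB\K$.
\item[(ii)] If $Z\subseteq\can$ is Borel and some $y$ lies in $Q_{t,z}$ for all $z\in Z$, then $\bigsqcup_{z\in Z}\E^t_z\leB\K$.
\end{itemize}
In (i) the parameter $(t,z)$ is void, so Lemma~\ref{lemDiag}(\ref{d2}) applies. In (ii), boundedness gives $\gamma<\omega_1$ exceeding the ranks of all nodes of the trees $U_{t,z,y}$, $z\in Z$. We select a branch of $W_{(t,z),\lhd}$ by (A) if $\lhd\in\LO_\gamma$, and by (B) and Lemma~\ref{lemDiag}(\ref{d1}) otherwise. The selection is Borel, so Lemma~\ref{lemTransfer}(\ref{t1}) applies.

Call $y\in\bai$ a \emph{defect} of $t$ if it codes either
\begin{itemize}
\item a triple $(0,z,r)$ such that $r\in C$ and $h_r$ is a homomorphism from $\E^t_z$ to $\K\sqcup\bigsqcup_{w\neq z}\E^t_w$, or
\item a triple $(1,n,r)$ such that $r\in C$ and $h_r$ is a homomorphism from $\M_n$ to $\K\sqcup\bigsqcup_{w}\E^t_w$.
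\end{itemize}
This is a $\Poo$ relation. By Kond\^o's uniformization theorem \cite[(36.14)]{Kec}, there is a $\Poo$ relation which selects exactly one defect of each $t$ that has any. Let $(t,w,y)\in Q'$ if $y$ is the selected defect of $t$ and is not of the form $(0,w,r)$. Choose $t$ with $Q'_t=Q_t$. We show that $t$ has no defect, so that the graphs $\E_z=\E^t_z$ are as required.

Suppose that the selected defect is $y=(0,z,r)$. Then $y\in Q_{t,w}$ for all $w\neq z$, so $\E^t_z\leB\K$ by (ii) and the choice of $r$. But $Q_{t,z}=\emptyset$, which contradicts (i). Suppose instead that it is $y=(1,n,r)$. Then $y\in Q_{t,w}$ for all $w$, so (ii) gives $\M_n\leB\K$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmInterval}]
Apply Lemma~\ref{lemIndep} with $\M_n=\G$ for all $n$. Using a Borel bijection, reindex the resulting family by $\Lambda\cup\{\infty\}$, where $\Lambda=\can\times\can$. For $\ell\in\Lambda$ put
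\[
\G^\ell=\E_\ell\qquad\text{and}\qquad\K^\ell=\K\sqcup\E_\infty\sqcup\bigsqcup_{\ell'\in\Lambda\setminus\{\ell\}}\E_{\ell'},
\]
so that $\G^\ell\nleB\K^\ell$.

Choose trees $U_{z,w,y}$, continuously, such that $z\preccurlyeq w$ if and only if $U_{z,w,y}$ is well-founded for some $y\in\bai$. A \emph{chain} from $z$ to $u$ below $a$ in $\lhd$ consists of points $z=z_0,\dots,z_n=u$ of $\can$, where $n\geq0$, and for each $i<n$ of some $y_i\in\bai$ and a ranking of $U_{z_i,z_{i+1},y_i}$ in $\lhd$ below $a$. Let the branches $c$ of the tree $W^z_{u,\lhd}$ code a number $a=c(0)$ together with one of the following:
\begin{itemize}
\item an infinite $\lhd$-descending sequence of predecessors of $a$;
\item a chain from $z$ to $u$ below $a$ in $\lhd$.
\end{itemize}
Let $I$ be given by Lemma~\ref{lemDiag} for the trees $W_{(z',u),\lhd}=W^{z'}_{u,\lhd}$. If the predecessors of $a$ are well-ordered, then a chain from $z'$ to $u$ below $a$ shows that $z'\preccurlyeq u$. So $(z',u)$ is void whenever $z'\not\preccurlyeq u$. Define
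\[
\HH_z=\E_\infty\sqcup\bigsqcup_{((z',u),\lhd,v)\in I}\E_{(z',u)}\bigl[W^z_{u,\lhd}\bigr].
\]
Note that the index set $I$ does not depend on $z$; only the trees do. This is a Borel family cut out of $\G$. We have $\K\ltB\K\sqcup\HH_z$ because $\E_\infty\nleB\K$. Forgetting $\lhd$ and $v$ maps $\HH_z$ to the sum of all the graphs $\E_\ell$ and $\E_\infty$, so $\G\nleB\K\sqcup\HH_z$ by Lemma~\ref{lemIndep}. Thus $\K\sqcup\HH_z\ltB\K\sqcup\G$.

Assume that $z\preccurlyeq w$. Fix $y$ such that $U_{z,w,y}$ is well-founded, and $\gamma<\omega_1$ exceeding the ranks of its nodes. We split $I$ into two Borel parts. Over the part where $\lhd\notin\LO_\gamma$, Lemma~\ref{lemDiag}(\ref{d1}) and (B) give a Borel selection of branches of the trees $W^z_{u,\lhd}$. So this part of $\HH_z$ maps to $\K$ by Lemma~\ref{lemTransfer}(\ref{t1}). Over the part where $\lhd\in\LO_\gamma$, we turn each branch of $W^w_{u,\lhd}$ into a branch of $W^z_{u,\lhd}$ in a Borel way. A branch coding a descending sequence is left unchanged. To a chain from $w$ to $u$ below $a$ we prefix the point $z$, the real $y$ and the ranking of $U_{z,w,y}$ provided by (A). The result is a chain from $z$ to $u$ below the $\lhd$-larger of $a$ and $a_\gamma(\lhd)$. So this part of $\HH_z$ maps to $\K\sqcup\HH_w$ by Lemma~\ref{lemTransfer}(\ref{t2}). Since $\E_\infty$ is a summand of $\HH_w$, we conclude that $\K\sqcup\HH_z\leB\K\sqcup\HH_w$.

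Assume now that $z\not\preccurlyeq w$, and let $\ell=(z,w)$. The part of $\HH_w$ over $\ell$ is formed with the trees $W^w_{w,\lhd}$. These have a common branch, which codes the chain of length $0$, so this part maps to $\K$ by Lemma~\ref{lemTransfer}(\ref{t1}). The rest of $\HH_w$ maps to $\K^\ell$ by forgetting $\lhd$ and $v$. Hence $\K\sqcup\HH_w\leB\K^\ell$. On the other hand $\ell$ is void, and the part of $\HH_z$ over $\ell$ is the graph in Lemma~\ref{lemDiag}(\ref{d2}). Hence $\HH_z\nleB\K^\ell$, and so $\K\sqcup\HH_z\nleB\K\sqcup\HH_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmBelow}]
Add $\G_f$ to the list of the $\M_n$, and take $Y$ from Lemma~\ref{lemSmall}(\ref{s5}). Apply Lemma~\ref{lemIndep} to $\G_f|Y$ and the triangle $K_3$, and let $\E$ and $\E'$ be two members of the resulting family. They are generated by Borel functions and are not Borel $3$-colorable, so $\bcn(\E)=\aleph_0$ and $\E$ satisfies \eqref{hyp}. Also $\E'\leB\G_\SHIFT$ and $\E'\nleB\E$.

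Theorem~\ref{thmInterval} now gives a Borel family $(\HH'_z)$ cut out of $\E'$ such that the graphs $\HH_z=\E\sqcup\HH'_z$ are ordered by $\leB$ as their indices are by $\preccurlyeq$. We have
\[
\E\leB\HH_z\leB\E\sqcup\E'\leB\G_f ,
\]
so $\bcn(\HH_z)=\aleph_0$. No $\M_n$, and in particular not $\G_f$, maps to $\E\sqcup\E'$. Finally, each $\HH_z$ is generated by a map of the form $(j,p)\mapsto(j,f(p))$, which is finite-to-$1$ if $f$ is.
\end{proof}

\begin{proof}[Proof of Scholium~\ref{scholium}]
Apply Theorem~\ref{thmInterval} to $\K=\G_\SHIFT|A$ and $\G=\G_\SHIFT|B$, noting that $\K\sqcup\G\leB\G$. There are a standard Borel space $J$ and a Borel set $H\subseteq\can\times J\times\infSub$, closed under the map $g(z,j,x)=(z,j,\SHIFT(x))$, such that $\K\sqcup\HH_z$ is the restriction of $\G_g$ to the set $H_z$ of points of $H$ with first coordinate $z$. It suffices to find a continuous map $z\mapsto P_z$ such that $\G_g|H_z$ and $\G_\SHIFT|\vec{P_z}$ have Borel homomorphisms to each other.

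Give $H$ a complete separable metric, with the same Borel sets, for which $g$ and the first coordinate are continuous. Choose countable Borel partitions $\mathcal{P}_n$ of $H$ into sets of diameter at most $2^{-n}$, each refining the previous one. The \emph{table} $\tau(p)$ of a point $p=(z,j,x)$ of $H$ consists of three items:
\begin{itemize}
\item its \emph{level} $n=\min x$;
\item the word $z\rest n$;
\item the partial map which sends each $s\subseteq\{0,\dots,n-1\}$ with $(z,j,s\cup x)\in H$ to the cell of $\mathcal{P}_n$ containing this point.
\end{itemize}
We write $\tau[s]$ for the value at $s$ of the partial map in a table $\tau$. There are countably many tables. Put $\tau\to\tau'$ if $(\tau,\tau')=(\tau(p),\tau(g(p)))$ for some $p\in H$. In this case the level $n$ of $\tau$ is less than that of $\tau'$. Moreover $\tau[s]$ is defined exactly when $\tau'[s\cup\{n\}]$ is, and it is the cell of $\mathcal{P}_n$ containing the latter set. So $\tau$ is determined by $\tau'$ and $n$, and each table has only finitely many ancestors for $\to$. We may therefore identify the tables with distinct natural numbers so that $\tau\to\tau'$ implies $\tau<\tau'$.

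Let $P_z$ be the restriction of $\to$ to the tables whose word is an initial segment of $z$. This depends continuously on $z$, and $p\mapsto\{\tau(g^m(p))\mid m\in\omega\}$ is a Borel homomorphism from $\G_g|H_z$ to $\G_\SHIFT|\vec{P_z}$.

Conversely, let $\bar\tau=(\tau_m)_m\in\vec{P_z}$, let $n_m$ be the level of $\tau_m$, and put $s_m=\{n_0,\dots,n_{m-1}\}$. The cells $\tau_m[s_m]$ are all defined and decrease, so their closures meet in a single point $h(\bar\tau)$, which depends continuously on $\bar\tau$. Choose $(z_m,j_m,x_m)\in H$ with table $\tau_m$, and let $p_m=(z_m,j_m,s_m\cup x_m)$. Then $p_m\in\tau_m[s_m]$ and, for $m\geq1$, $g(p_m)\in\tau_m[s_m\setminus\{n_0\}]$. Hence $p_m$ converges to $h(\bar\tau)$ and $g(p_m)$ converges to $h(\SHIFT(\bar\tau))$, while $z_m$ converges to $z$. By continuity $h(\bar\tau)\in H_z$ and $g(h(\bar\tau))=h(\SHIFT(\bar\tau))$. So $h$ is a homomorphism from $\G_\SHIFT|\vec{P_z}$ to $\G_g|H_z$.
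\end{proof}

Our results determine which quasi-orders embed below a given $\G_f$, but they do not determine the least size of a basis. The antichains in Theorem~\ref{thmBelow} would force every basis to have size continuum if no two of their members had a common lower bound of infinite Borel chromatic number. We have not proved this, and we do not know whether even one such pair exists. He \cite{He} recently found Borel graphs with Borel chromatic numbers $\aleph_0$ and $4$ whose product is Borel $3$-colorable, but the second of these is not generated by a function. So the following form of Hedetniemi's problem is left open.

\begin{question}
Let $f$ and $g$ be Borel functions with $\bcn(\G_f)=\bcn(\G_g)=\aleph_0$. Is there a Borel function $h$ with $\bcn(\G_h)=\aleph_0$ such that $\G_h\leB\G_f$ and $\G_h\leB\G_g$?
\end{question}

\end{document}
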